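\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{block}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Gmin}{G_{\mathrm{min}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}

\title{Splice equations and the Casson invariant of\\
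Newton nondegenerate complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The link of a normal surface singularity determines, in general, neither its
geometric genus nor the shape of its equations. For a complete intersection
whose link is an integral homology sphere, two conjectures going back to
Neumann and Wahl predict that it determines both: the Casson invariant of the
link should be one eighth of the signature of the Milnor fiber, and the
singularity should be of splice type. Sigur\dh sson proved the Seiberg--Witten
generalization of the first statement for Newton nondegenerate hypersurfaces.
We prove both conjectures for Newton nondegenerate complete intersections of
any codimension. More generally, we show that a singularity with a rational
homology sphere link is a splice quotient if and only if its universal abelian
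cover is, equivariantly, a Newton nondegenerate complete intersection. The new
implication is the converse of a theorem of Cueto, Popescu-Pampu and Stepanov.
We degenerate the exceptional curves of a toric resolution until each equation
becomes a binomial or a trinomial, and follow the monomials along the resulting
tree. This locates an end curve function for every end of the minimal graph
among the given coordinates. Finally, an example shows that the Poincar\'e
series of a Newton nondegenerate hypersurface with a rational homology sphere
link can differ from its topological zeta function, which settles a question
left open by Sigur\dh sson.
\end{abstract}

\tableofcontents

\section{Introduction}

This text takes up the program of \cite{Sig}, which is to recover analytic
invariants of Newton nondegenerate singularities from their links, for complete
intersections of arbitrary codimension.

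\subsection{Content}

Section~\ref{s:general} contains background on splice quotients, the
conjectures and the earlier work on them. Its last subsection states the results
and outlines the proof.

In section~\ref{s:toric} we describe the toric resolution, reduce to generic
equations, and express the hypothesis on the universal abelian cover by linking
numbers.

In section~\ref{s:tree} we refine the resolution graph to a tree whose edges
carry binomials.

In section~\ref{s:proper} we study those branches of this tree on which some
coordinate has no zero.

In section~\ref{s:end} we find the end curve functions, which proves the main
theorem.

Section~\ref{s:example} contains the example concerning the Poincar\'e series.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\e_1,\dots,\e_n$ is the standard basis of
$\Z^n$. For $I\subset[n]$, the spaces $\Q^I$ and $\R^I$ consist of the vectors
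supported on $I$. An exponent $m\in\N^n$ \emph{involves} $I$ if one of its
entries indexed by $I$ is positive. Otherwise it \emph{avoids} $I$. The standard
pairing is $\pr{\cdot}{\cdot}$. For a weight $\ell\in\R^n_{>0}$, the
\emph{initial form} $\ini_\ell f$ of a power series $f$ is the sum of its terms
of least weight.

\section{General theory and statement of results}\label{s:general}

Throughout, $(X,0)$ is a normal complex surface singularity whose link $M$ is a
rational homology sphere, and $H=H_1(M,\Z)$.

\subsection{Resolutions and the universal abelian cover}

\begin{block}
The graph $G$ of a good resolution of $X$ is a tree. Its vertices $v\in\V$
correspond to rational curves $E_v$, with $E_v^2=-b_v$. Let $L$ be the lattice
spanned by the $E_v$, and let $m_v(l)$ be the coefficient of $E_v$ in a cycle
$l$. The dual cycles $E_v^*$ satisfy $(E_v^*,E_v)=-1$ and $(E_v^*,E_w)=0$ for
$w\neq v$. They span a lattice $L'$, and there is an isomorphism $H\cong L'/L$
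taking a meridian of $E_v$ to the class of $E_v^*$.

The \emph{determinant} of a subgraph is the determinant of the negative of its
intersection matrix, with $\det\emptyset=1$. We have $\det G=|H|$. If $[v,w]$ is
the path from $v$ to $w$, then \cite[Lemma 20.2]{EN}
\begin{equation}\label{eq:inverse}
  m_v(E_w^*)=\det(G\setminus[v,w])/|H|.
\end{equation}

We denote by $\Gmin$ the graph of the minimal good resolution. Its vertices of
valency at least three are \emph{nodes}, and those of valency one are
\emph{ends}. A \emph{leg} of a node $v$ is a component of $\Gmin\setminus v$
containing no node.
\end{block}

\begin{definition}
The \emph{universal abelian cover} of $X$ is the normal germ $(Y,0)$ which
completes the unramified cover of $X\setminus0$ given by $\pi_1(M)\to H$. If
$g\neq0$ is an eigenfunction of $H$ on $Y$, then $g^{|H|}$ is a function on $X$.
We let $\dv(g)$ be $1/|H|$ times the exceptional part of its divisor. We call
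$g$ an \emph{end curve function} for an end $\omega$ of $\Gmin$ if
$\dv(g)=E_\omega^*$ on the minimal good resolution.
\end{definition}

The strict transform of $g=0$ has integral multiplicities, because the cover is
unramified off the origin. The condition therefore says that it is a single disc
transverse to $E_\omega$ and meeting no other exceptional curve.

\subsection{The conjectures}

\begin{block}
Let $X$ be a complete intersection whose link is an integral homology sphere.
The \emph{Casson invariant conjecture} \cite{NW90} says that the Casson
invariant $\lambda(M)$ is one eighth of the signature of the Milnor fiber.
N\'emethi and Nicolaescu \cite{NN} extended it to $\Q$-Gorenstein singularities
with rational homology sphere links. Their \emph{Seiberg--Witten invariant
conjecture}, in the conventions of \cite{Sig}, is the formula
\begin{equation}\label{eq:SWIC}
  p_g=\mathbf{sw}^0_M(\sigma_{\mathrm{can}})-\frac{Z_K^2+|\V|}{8}.
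\end{equation}

A stronger statement is N\'emethi's \emph{main identity} $Z_0=P$. Here
$Z_0(t)=\sum_{l\in L}z_lt^l$ is the part of
$\prod_v(1-t^{E_v^*})^{\delta_v-2}$ with exponents in $L$, where $\delta_v$ is
the valency of $v$. The Poincar\'e series $P(t)=\sum_{l\in L}p_lt^l$ is defined
from the ideals $\F(l)=\{g\in\Oc_{X,0}\mid\dv(g)\geq l\}$ by
\begin{equation}\label{eq:P}
  p_l=\sum_{S\subset\V}(-1)^{|S|+1}
      \dim_\C\Oc_{X,0}\Big/\F\Big(l+\sum_{v\in S}E_v\Big).
\end{equation}
\end{block}

\begin{block}
Suppose that $\Gmin$ satisfies the \emph{semigroup} and \emph{congruence
conditions} of \cite{NW05a}. The second is vacuous if $H=0$. Neumann and Wahl
then write down \emph{splice type equations}, with one variable for each end and
$\delta_v-2$ equations for each node $v$. These define an isolated complete
intersection with a diagonal action of $H$. It is the universal abelian cover of
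its quotient, which has graph $\Gmin$ and is called a \emph{splice quotient}.
Cyclic quotients $\C^2/H$ count as splice quotients.

The \emph{splice type conjecture} says that a complete intersection with an
integral homology sphere link is given by splice type equations, see
\cite{NW05b} and \cite[Conjecture 2]{Stevens}. It contains the \emph{semigroup
conjecture} \cite[Conjecture 1]{NW05b}, that such a link satisfies the semigroup
condition.
\end{block}

\begin{prop}[End curve theorem, Neumann and Wahl \cite{NW10}]\label{prop:ECT}
If every end of $\Gmin$ has an end curve function, then $X$ is a splice
quotient. \qed
\end{prop}

\begin{prop}[N\'emethi and Okuma \cite{NO09,NO08}, N\'emethi \cite{Nem}]
\label{prop:known}
A splice quotient satisfies \eqref{eq:SWIC}, and the Casson invariant conjecture
if $H=0$. It satisfies $Z_0=P$ on the minimal good resolution, and its
multiplicity is determined by $\Gmin$. \qed
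\end{prop}

\begin{example}
(i) Weighted homogeneous, rational and minimally elliptic singularities with
rational homology sphere links are splice quotients, see \cite{NW10,Okuma}.
Suspensions of plane curves with integral homology sphere links are of splice
type \cite{NW05b}.

(ii) Luengo-Velasco, Melle-Hern\'andez and N\'emethi \cite{LMN} found
hypersurfaces which violate \eqref{eq:SWIC}. They also found Gorenstein
singularities with integral homology sphere links which are not of splice type.

(iii) Sigur\dh sson \cite{Sig} proved \eqref{eq:SWIC} for Newton nondegenerate
hypersurfaces, using the classification of their diagrams by Braun and N\'emethi
\cite{BN}. The main identity for these singularities is left open in
\cite[section 7]{Sig}. N\'emethi and Sigur\dh sson \cite{NS} later computed $p_g$
topologically for nondegenerate Weil divisors in toric threefolds. These results
concern a single equation.
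\end{example}

\subsection{Nondegeneracy}

\begin{definition}[Khovanskii \cite{Kh}]
A system $f_1,\dots,f_{n-2}\in\Oc_{\C^n,0}$ is \emph{nondegenerate} if, for every
$\ell\in\R^n_{>0}$, the differentials of the $\ini_\ell f_j$ are linearly
independent at every common zero of these forms in $(\C^*)^n$.

A \emph{Newton nondegenerate complete intersection} is an isolated surface
singularity in $(\C^n,0)$ which lies in no coordinate hyperplane and whose ideal
is generated by such a system. A \emph{nondegenerate presentation} of the
universal abelian cover $Y$ is an equivariant embedding of $Y$ as a Newton
nondegenerate complete intersection, where $H$ acts diagonally on $\C^n$ and each
$f_j$ is an eigenfunction.
\end{definition}

The $f_j$ need not be convenient, and they may have linear terms. In particular,
$n$ may exceed the embedding dimension.

\begin{prop}[Cueto, Popescu-Pampu and Stepanov {\cite[Theorem 1.1]{CPS}}]
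\label{prop:CPS}
Splice type equations form a nondegenerate system. The isolated singularity which
they define lies in no coordinate hyperplane. \qed
\end{prop}

\subsection{Statement of results}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}[\bf I.]
\item
A normal surface singularity with a rational homology sphere link is a splice
quotient if and only if its universal abelian cover has a nondegenerate
presentation. If $\Gmin$ has a node then, in any nondegenerate presentation,
every end of $\Gmin$ has an end curve function among the coordinates.

\item
Let $(X,0)\subset(\C^n,0)$ be a Newton nondegenerate complete intersection whose
link $M$ is an integral homology sphere, and let $F$ be its Milnor fiber. Then
$X$ is of splice type, $M$ satisfies the semigroup condition, and
\[
  \lambda(M)=\tfrac18\operatorname{sign}(F).
\]
Furthermore, $Z_0=P$ on the minimal good resolution, and $M$ determines the
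multiplicity of $X$. Conversely, every integral homology sphere singularity link
which satisfies the semigroup condition occurs in this way.

\item
The Newton nondegenerate hypersurface $x^4-y^6+z^7+xy^2z^3=0$ has a rational
homology sphere link, and $Z_0\neq P$ on its minimal good resolution.
\end{enumerate}
\end{thm}

\begin{proof}
A splice quotient has a nondegenerate presentation by
proposition~\ref{prop:CPS}. The statement on coordinates is
theorem~\ref{thm:end}. With proposition~\ref{prop:ECT} it gives the converse,
since $X$ is a cyclic quotient if $\Gmin$ has no node. Part II is the case $H=0$,
combined with propositions~\ref{prop:known} and~\ref{prop:CPS}. Part III is
proposition~\ref{prop:example}.
\end{proof}

\begin{block}
We do not classify systems of Newton diagrams. Instead we mark the zeros of the
coordinates by arrows on the resolution graph, and refine the graph until every
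equation has exactly two dominant monomials on each edge. Suppose that exactly
$k<n$ coordinates have arrows in a given branch. Then exactly $k-1$ of the
binomials at its root involve these coordinates (lemma~\ref{lem:lattice}). From
this count, and the integrality of certain linking numbers, we deduce that every
branch at a node of $\Gmin$ contains \emph{all} the arrows of some coordinate.
Following such coordinates down a leg, we reach an end curve function.
\end{block}

\begin{rem}
Part II applies to any singularity which becomes a nondegenerate complete
intersection after a change of embedding. We make no claim about complete
intersections which have no such embedding. By part III, when $H\neq0$ the
hypothesis in part I cannot be moved from $Y$ to $X$.
\end{rem}

\section{Toric resolutions and linking numbers}\label{s:toric}

From here to the end of section~\ref{s:end}, we assume that $\Gmin$ has a node,
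and we fix a nondegenerate presentation $f_1,\dots,f_{n-2}$ of $Y$.

\subsection{The toric resolution}

\begin{block}\label{bl:toric}
View $H$ as a subgroup of $(\C^*)^n$ and set
$N=\{\ell\in\Q^n\mid\exp(2\pi\sqrt{-1}\,\ell)\in H\}$. Then $\C^n/H$ is the toric
variety of the positive orthant with respect to the lattice $N\supset\Z^n$. The
difference of two exponents of $f_j$ lies in the dual lattice $N^*$.

Choose a subdivision of the orthant which is regular for $N$ and refines the dual
fans of the Newton polyhedra of the $f_j$. In a toric chart, each $f_j$ is a
monomial times a function whose restrictions to the orbits over the origin are
the initial forms of $f_j$. By nondegeneracy, the strict transform of $X$ is
smooth and transverse to the orbits, see \cite{Kh} and
\cite[Theorem III.3.4]{Oka}. It is a good resolution of $X$.

The toric boundary cuts out compact curves $E_v$, $v\in\V$, and noncompact
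curves $E_a$, $a\in\A$. We add the elements of $\A$ to the graph $G$ and call
them \emph{arrows}. They are ignored in determinants. Each $w\in\V\cup\A$ belongs
to a ray with a primitive generator $\ell_w\in N$, whose $i$th entry is the order
of $x_i$ along $E_w$. The entries of $\ell_v$ are positive for $v\in\V$. The
complement $E_v^\circ$ of the other curves in $E_v$ lies in a torus, so $v$ has
at least two neighbours. Thus the leaves of $G$ are exactly the arrows.

If the supports of polynomials $f_j$ are fixed, then nondegeneracy is a Zariski
open condition on the coefficients. Over this connected set, the curves $E_v$ and
their punctures vary in smooth proper families. Hence $G$ and the vectors
$\ell_w$ do not depend on the coefficients.
\end{block}

\subsection{Reduction to generic equations}

\begin{lemma}\label{lem:reduction}
Without changing $\Gmin$ or the cycles $\dv(x_i)$ on it, we can replace $X$ and
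its presentation so that the following hold. The $f_j$ are polynomials, none is
divisible by a coordinate, and each arrow $a$ has $\ell_a=\e_i$ for some $i$.
\end{lemma}

\begin{proof}
We use finite determinacy. Given $r$, there is a $k$ with the following property.
Adding to each $f_j$ an eigenfunction of the same character and of order at least
$k$ changes $Y$ by an equivariant automorphism of $(\C^n,0)$ which agrees with
the identity to order $r$. Indeed, the usual proof solves a linear equation for a
vector field and a matrix, and the solution can be averaged over $H$. For $r$
large, such an automorphism does not change the cycles $\dv(x_i)$ on $\Gmin$.

We can therefore truncate the $f_j$ to polynomials. Next, we move their nonzero
coefficients until they are algebraically independent over $\Q$. It is an open
condition that the equations define an isolated surface singularity on which $H$
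acts freely off the origin. By \ref{bl:toric}, the graph and the cycles are
unchanged. The cover is connected of degree $|H|=\det G$, so it is still the
universal abelian cover.

Finally, take $k$ large and add to $f_j$ all monomials of its character with
degree in $[k,k+|H|)$, keeping all coefficients algebraically independent. The
new system is generic for its supports, hence nondegenerate.

Consider a coordinate stratum $(\C^*)^S$, $S\neq\emptyset$, which meets the germ
$Y$. Then $H$ acts freely on it, so every character of $H$ is that of a monomial
in the $x_i$, $i\in S$. Multiplying by a power of $x_i^{|H|}$, we can bring its
degree into $[k,k+|H|)$. Therefore no $f_j$ vanishes identically on the stratum.
By genericity, the common zeros on it have dimension $|S|-n+2$, and so
$|S|\geq n-1$.

Since $Y\cap\{x_i=0\}$ is a curve, it follows that no $f_j$ is divisible by
$x_i$. It also follows that exactly one coordinate vanishes along any $E_a$. Its
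order there is an integer and $\ell_a$ is primitive in $N\supset\Z^n$, so
$\ell_a=\e_i$.
\end{proof}

We assume these properties from now on. If $\ell_a=\e_i$, we call $i$ the
\emph{label} of $a$. Every $i\in[n]$ is the label of at least one arrow.

\subsection{Linking numbers}

\begin{definition}
Let $v(a)\in\V$ be the neighbour of an arrow $a$. Let $(\gamma_a)_{a\in\A}$ be
the standard basis of $\Q^\A$, and for $v\in\V$ let $\gamma_v\in\Q^\A$ have the
entries $\gamma_v(a)=m_v(E^*_{v(a)})>0$. Denote by $\Gamma\subset\Q^\A$ the group
generated by all these vectors. Define a linear map $\varphi:\Q^\A\to\Q^n$ by
$\varphi(\gamma_a)=\ell_a$.
\end{definition}

For $v\in\V$ we have, summing over the neighbours of $v$ in $\V\cup\A$,
\begin{equation}\label{eq:harmonic}
  b_v\gamma_v=\sum_w\gamma_w.
\end{equation}
The $\ell_w$ satisfy the same equations, so $\varphi(\gamma_v)=\ell_v$. The next
lemma is the only place where the rest of the proof uses that the abelian cover
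$Y\to X$ is the universal one.

\begin{lemma}\label{lem:U}
If $\xi\in\Gamma$ and $\varphi(\xi)=0$, then $\xi\in\Z^\A$.
\end{lemma}

\begin{proof}
Modulo $\Z^\A$, write $\xi=\sum_{v\in\V}c_v\gamma_v$ with $c_v\in\Z$. Then
$\sum c_v\ell_v\in\Z^n$. The monodromy of $Y\to X$ along a meridian of $E_v$ is
$\exp(2\pi\sqrt{-1}\,\ell_v)$. The combination of meridians with coefficients
$c_v$ thus has trivial monodromy, and so it vanishes in $H_1(M,\Z)$. This means
that $\sum c_vE_v^*\in L$. The coefficient of $E_{v(a)}$ in this cycle is
$\sum c_v\gamma_v(a)$.
\end{proof}

\begin{definition}
Let $w$ be a neighbour of $v\in\V$, and let $G_{vw}$ be the component of
$G\setminus v$ containing $w$. Set $\alpha_{vw}=\det G_{vw}$ and
$\beta_{vw}=\det(G_{vw}\setminus w)$ if $w\in\V$. If $w$ is an arrow, set
$\alpha_{vw}=1$ and $\beta_{vw}=0$. Define
\[
  \hat\eta_{vw}=\alpha_{vw}\gamma_w-\beta_{vw}\gamma_v.
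\]
\end{definition}

If $w\in\V$ and $x$ runs through its neighbours other than $v$, then expanding
the determinant at $w$ and using \eqref{eq:harmonic} gives
\begin{equation}\label{eq:recursion}
  \beta_{vw}=\prod_x\alpha_{wx},\qquad
  \alpha_{vw}=\beta_{vw}\Big(b_w-\sum_x\frac{\beta_{wx}}{\alpha_{wx}}\Big),\qquad
  \hat\eta_{vw}=\sum_x\frac{\beta_{vw}}{\alpha_{wx}}\,\hat\eta_{wx}.
\end{equation}
In the same way, with $w$ running through all neighbours of $v$,
\begin{equation}\label{eq:total}
  \sum_w\frac{\hat\eta_{vw}}{\alpha_{vw}}=\varepsilon_v\gamma_v,\qquad
  \varepsilon_v=b_v-\sum_w\frac{\beta_{vw}}{\alpha_{vw}}
               =\frac{|H|}{\prod_w\alpha_{vw}}.
\end{equation}
The divisibility in the next lemma is a form of the ideal condition of
\cite{NW05a}.

\begin{lemma}\label{lem:eta}
\leavevmode
\begin{enumerate}[(i)]
\item
We have $\hat\eta_{vw}\in\N^\A$, and its support is the set of arrows of
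$G_{vw}$. The greatest common divisor of its entries divides $\alpha_{vw}$ and
$\beta_{vw}$.
\item
For $x\in G_{vw}$ we can write uniquely $\gamma_x=g_x+c_x\gamma_v$, where
$c_x\in\Q$ and $g_x$ is supported on the arrows of $G_{vw}$. If all the $g_x$ are
integral, then $\alpha_{vw}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear if $w$ is an arrow. Statement (i) then follows by
induction from \eqref{eq:recursion}. The $\hat\eta_{wx}$ have disjoint supports,
so the divisor in question divides $\beta_{vw}$ and each
$\beta_{wx}\beta_{vw}/\alpha_{wx}$.

For (ii), solve the equations \eqref{eq:harmonic} at the vertices of $G_{vw}$.
This gives the decomposition, with $g_x(a)=m_x(E^*_{v(a)})$ for $x\in\V$, where
dual cycles are now taken in $G_{vw}$. It is unique since $\gamma_v$ has a
nonzero entry outside $G_{vw}$. If the $g_x$ are integral, then so are the cycles
$E^*_{v(a)}$.

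Any $x\in\V$ in $G_{vw}$ has a neighbour $y$ farther from $v$. If $y$ is an
arrow, then $x=v(y)$. If not, the relation $E_y=b_yE_y^*-\sum_{y'}E^*_{y'}$,
where $y'$ runs through the neighbours of $y$ in $\V$, expresses $E_x^*$ by $E_y$
and dual cycles of vertices farther from $v$. By induction, all dual cycles of
$G_{vw}$ are integral, and so $\det G_{vw}=1$.
\end{proof}

\section{Construction of the tree}\label{s:tree}

We now break up the curves $E_v$ by a toric degeneration. The construction is the
one used in patchworking of complete intersections \cite{Sturmfels}, see also
\cite{HK}.

\subsection{Binomials and trinomials}

\begin{block}
A \emph{refinement} of $G$ is a tree $T$ obtained by replacing each $v\in\V$ by a
tree $T_v$, and attaching the edges at $v$ to vertices of $T_v$. A vertex
$u\in T_v$ is called \emph{internal}, and we set $\ell_u=\ell_v$,
$\gamma_u=\gamma_v$ and $\varepsilon_u=\varepsilon_v$. For an edge $e$ at $u$,
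let $W(u,e)$ be the set of neighbours of $v$ in $G$ which are reached from $u$
through $e$. Let
\[
  \rho_{u,e}\in N/\Z\ell_u
  \quad\text{be the class of}\quad\sum_{w\in W(u,e)}\ell_w.
\]
At each $u$, these classes sum to zero.
\end{block}

\begin{prop}\label{prop:tree}
There is a refinement $T$ of $G$ and, for each edge $e$ of $T$ and each $j$, a
pair $A_j(e)$ of exponents of $f_j$, with the following properties.
\begin{enumerate}[(i)]
\item
Let $r_j(e)\in N^*$ be the difference of the two elements of $A_j(e)$. These
$n-2$ functionals are linearly independent. Let $N_e\subset N$ be their common
kernel. If $u$ is an internal endpoint of $e$, then $\ell_u\in N_e$, and
$\rho_{u,e}$ generates $N_e/\Z\ell_u$. If $e$ ends in an arrow with label $i$,
then all elements of the $A_j(e)$ avoid $\{i\}$.

\item
An internal vertex is either bivalent, with the same pairs on both edges, or it
is a \emph{fork}. At a fork $u$ there are an index $j=j(u)$ and exponents
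$m_1,m_2,m_3$ of $f_j$ as follows. For $j'\neq j$, the pair $A_{j'}(e)$ is the
same for all edges $e$ at $u$. These edges fall into three \emph{types}
$k=1,2,3$. The $t_k\geq1$ edges of type $k$ have
$A_j(e)=\{m_1,m_2,m_3\}\setminus\{m_k\}$ and a common class $\rho_{u,e}=\rho_k$.
There is an integer $d\geq1$ with
\begin{equation}\label{eq:order}
  \pr{\rho_k}{m_k-m_l}=d/t_k\qquad\text{for }l\neq k.
\end{equation}

\item
At a fork $u$, let $N_u\subset N$ be the common kernel of the $r_{j'}$,
$j'\neq j$. Either $t_1=t_2=t_3=2$, or $(t_1,t_2,t_3)$ is a permutation of
$(d,1,1)$. If $(t_1,t_2,t_3)=(d,1,1)$, then $\rho_1,\rho_2$ is a basis of
$N_u/\Z\ell_u$.

\item
Two edges of the same type at a fork lead to the same set of labels.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply the coefficient of $x^m$ in $f_j$ by $t^{\nu_{j,m}}$, where the
$\nu_{j,m}\in\N$ are generic. For all but finitely many $t$ the system is
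nondegenerate, and has the same $G$ and $\ell_w$ by \ref{bl:toric}. Fix one of
the vectors $\ell=\ell_v$, $v\in\V$. The curves $E_v^\circ$ with $\ell_v=\ell$
are the components of the zero set of the $\ini_\ell f_j$ in the torus with
cocharacter lattice $N/\Z\ell$.

For $y\in\R^n/\R\ell$, let $A_j(y)$ be the set of exponents $m$ of
$\ini_\ell f_j$ which minimize $\pr{y}{m}+\nu_{j,m}$. A relation
$\sum_j\sum_{m\in A_j(y)}c_{j,m}m=0$, with $\sum_mc_{j,m}=0$ for each $j$,
implies $\sum c_{j,m}\nu_{j,m}=0$. For generic $\nu$ there is therefore no
nontrivial relation of this kind. In particular $\sum_j(|A_j(y)|-1)\leq n-1$, and
\[
  \Theta_\ell=\{y\mid |A_j(y)|\geq2\text{ for all }j\}
\]
is a graph. Along an edge, all the $A_j$ are pairs. At a vertex, one of them is a
triple and the others are pairs. After multiplying $\nu$ by an integer, the
vertices are lattice points. On a component which is a line, we can likewise mark
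a lattice point as a bivalent vertex.

The cone over $\Theta_\ell\times\{1\}$ is a fan, and its toric variety maps to
the $t$-line. The closure of our family of curves in this variety is proper near
$t=0$, because outside $\Theta_\ell$ some equation has a single dominant
monomial. On an orbit over $t=0$, the equations restrict to polynomials with
supports $A_j$. Since there are no relations as above, their differentials are
independent. Hence the closure is transverse to these orbits.

It follows that the special fiber is a reduced nodal curve. Its components are
the closures of the connected components $C_u$ of the curves defined at the
vertices of $\Theta_\ell$. Its nodes lie over the bounded edges, and the limits
of the punctures lie over the unbounded edges. The order of a monomial at a
puncture of $C_u$ is given by the primitive direction of the corresponding edge.

Since $E_v$ is rational, its limit is a tree of rational curves. Let $T_v$ be its
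dual graph. The limits of the punctures show where to attach the edges of $G$,
and this defines $T$. At a point of $E_v\cap E_w$, the pair $A_j$ consists of the
terms which dominate, as $t\to0$, in the initial form of $f_j$ for the cone
spanned by $\ell_v,\ell_w$. It is therefore the same from both sides. If
$\ell_w=\e_i$, then these terms have the least possible exponent of $x_i$, which
is zero by lemma~\ref{lem:reduction}.

The primitive direction at the puncture $E_v\cap E_w$ is the class of $\ell_w$.
The directions at each $C_u$ sum to zero, and those at the two ends of a bounded
edge are opposite. So the primitive direction of $e$ at $u$ is $\rho_{u,e}$. This
proves (i).

Let $u$ lie over a vertex with $A_j=\{m_1,m_2,m_3\}$. The binomial equations
confine $C_u$ to a coset of the two dimensional torus with cocharacter lattice
$N_u/\Z\ell$. The map $(x^{m_1}:x^{m_2}:x^{m_3})$ makes this coset an unramified
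abelian cover of the torus in $\mathbb{P}^2$, of some degree $d$. The trinomial
defines a thrice punctured line there, whose fundamental group surjects onto that
of the torus. Its preimage is thus connected and equals $C_u$.

The edges of type $k$ are the points of the closure of $C_u$ over $x^{m_k}=0$,
where the ramification index is $d/t_k$. This proves (ii). A finite abelian group
of automorphisms of $\mathbb{P}^1$ is cyclic or the Klein four group, which gives
the two possibilities in (iii). In the case $(d,1,1)$, the map
$(m_1-m_3,m_2-m_3)$ embeds $N_u/\Z\ell$ in $\Z^2$ with index $d$. It sends
$\rho_1,\rho_2$ to $(1,0),(0,d)$, so they form a basis.

For (iv), glue the graphs $\Theta_\ell$ along those unbounded edges which belong
to the same cone and carry the same pairs. This gives a graph $\Theta$ and a map
$T\to\Theta$, and the label of an arrow is determined by the image of its edge.
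The curves $C_u$ over one vertex of $\Theta$ are translates of each other. So the
number of edges at $u$ over a given edge of $\Theta$ depends only on the image of
$u$. By induction on their size, the subtrees beyond two oriented edges with the
same image are isomorphic over $\Theta$.
\end{proof}

\subsection{Branches}

\begin{definition}
Deleting an edge $e$ from $T$ leaves two \emph{sides}, which are \emph{opposite}
to each other. If $u$ is an internal endpoint of $e$, the side $B$ not containing
$u$ is a \emph{branch at $u$} with \emph{root} $e$. The other endpoint of $e$ is
the \emph{top} of $B$. If the top is internal, the branches at it which lie in
$B$ are the \emph{children} of $B$.

Let $I(B)\subset[n]$ be the set of labels in a side $B$. We call $B$ \emph{full}
if $I(B)=[n]$, and \emph{proper} otherwise. A label is \emph{private} to $B$ if
all arrows with this label lie in $B$. Thus $B$ has a private label if and only
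if its opposite is proper.
\end{definition}

\begin{block}\label{bl:branch}
For a branch $B$ at $u\in T_v$ with root $e$, and $W=W(u,e)$, set
\[
  \alpha_B=\prod_{w\in W}\alpha_{vw},\qquad
  s_B=\sum_{w\in W}\gamma_w,\qquad
  \hat\eta_B=\sum_{w\in W}\frac{\alpha_B}{\alpha_{vw}}\,\hat\eta_{vw},\qquad
  \eta_B=\varphi(\hat\eta_B).
\]
We call $\alpha_B$ the \emph{weight} of $B$. By lemma~\ref{lem:eta}, the vector
$\hat\eta_B\in\N^\A$ is supported exactly on the arrows of $B$, and the greatest
common divisor of its entries divides $\alpha_B$. The vector $\eta_B\in\N^n$ has
support $I(B)$. We have $\hat\eta_B\equiv\alpha_Bs_B$ modulo $\Z\gamma_u$, so
$\eta_B\in N_e$ and its class modulo $\ell_u$ is $\alpha_B\rho_{u,e}$.

By \eqref{eq:total}, summing over all branches at $u$,
\begin{equation}\label{eq:sum}
  \sum_B\hat\eta_B/\alpha_B=\varepsilon_u\gamma_u.
\end{equation}
If $B$ has children $B_1,\dots,B_r$, then
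\begin{equation}\label{eq:children}
  \eta_B=\sum_k\Big(\prod_{l\neq k}\alpha_{B_l}\Big)\eta_{B_k}.
\end{equation}
This holds by definition if the top of $B$ lies in $T_v$, and by
\eqref{eq:recursion} otherwise.
\end{block}

\begin{definition}
Since $\eta_B$ takes the same value on the two elements of $A_j(e)$, either both
involve $I(B)$ or both avoid it. Let $J(B)$ be the set of those $j$ for which
they involve $I(B)$.
\end{definition}

\begin{block}\label{bl:fork}
At a fork $u$ we always write $j=j(u)$. We denote by $B_k$ a branch of type $k$,
and by $I_k,J_k,\alpha_k,\eta_k$ its data. The sets $I_k,J_k$ depend only on the
type. We will use the following facts repeatedly.
\begin{enumerate}[(a)]
\item
By \eqref{eq:order}, $\pr{\eta_k}{m_k-m_l}=\alpha_kd/t_k>0$ for $l\neq k$. In
particular, $m_k$ involves $I_k$. The other two exponents involve $I_k$ if
$j\in J_k$, and avoid it otherwise.
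\item
If $j\notin J_k$, $\alpha_k=1$ and $t_k=d$, then $\pr{\eta_k}{m_k}=1$. So some
entry of $\eta_k$ equals $1$.
\item
If $B_k$ has a private label, then $t_k=1$, by proposition~\ref{prop:tree}(iv).
\item
Let $u$ be the top of a proper branch $B$, whose root has type $3$. Then $t_3=1$
by (c), so $\{t_1,t_2\}=\{d,1\}$. We have $I(B)=I_1\cup I_2$ and
$J(B)=J_1\cup J_2\cup\{j\}$.
\end{enumerate}
\end{block}

\section{Proper branches}\label{s:proper}

\subsection{The lattice of a branch}

\begin{definition}
For a branch $B$ at $u\in T_v$ with root $e$, set
\[
  \Lambda_B=N\cap(\Q^{I(B)}+\Q\ell_u).
\]
Let $\Gamma_B\subset\Gamma$ be generated by $\gamma_u$ and the $\gamma_x$ with
$x\in G_{vw}$, $w\in W(u,e)$.
\end{definition}

By lemma~\ref{lem:eta}(ii), an element of $\Gamma_B$ has the form $g+c\gamma_u$,
with $g$ supported on the arrows of $B$. In particular,
$\varphi(\Gamma_B)\subset\Lambda_B$.

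\begin{lemma}\label{lem:lattice}
Let $B$ be a proper branch with root $e$. Write $I=I(B)$, $J=J(B)$ and
$r_j=r_j(e)$.
\begin{enumerate}[(i)]
\item The map $(r_j)_{j\in J}:\Lambda_B\to\Z^J$ is surjective.
\item We have $\varphi(\Gamma_B)=\Lambda_B$.
\item We have $|J|=|I|-1$, and $\Lambda_B$ is the common kernel in $N$ of the
$r_j$, $j\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $\Lambda_B$ has rank $|I|+1$. It contains $N_e$, which is spanned
over $\Q$ by $\ell_u$ and $\eta_B$. The $r_j$ with $j\notin J$ vanish on
$\Lambda_B$, so the kernel of the map in (i) is $N_e$, of rank two. Therefore (i)
implies $|J|=|I|-1$. The remaining $n-|I|-1$ independent functionals then cut out
$\Lambda_B$. Thus (i) implies (iii).

We prove (i) and (ii) by induction on $B$. If $B$ is an arrow $a$, then
$J=\emptyset$ and $\Lambda_B=N_e=\Z\ell_u+\Z\ell_a$. Otherwise, let $u'$ be the
top. Any child $B'$ is proper and has $\Gamma_{B'}\subset\Gamma_B$. Also
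$\Lambda_{B'}\subset\Lambda_B$, since $\ell_{u'}\in N_e$. If $u'$ is bivalent,
then $B$ and its child have the same $I$, $J$ and $\Lambda$, and we are done.

Let $u'$ be a fork. Use the notation of \ref{bl:fork}(d), with $t_1=d$ and
$t_2=1$. By proposition~\ref{prop:tree}(iii), the lattice $N_{u'}$ is generated
by $\ell_{u'}$, $\varphi(s_{B_1})$ and $\varphi(s_{B_2})$. By induction, we get
\[
  \Lambda':=N_{u'}+\Lambda_{B_1}+\Lambda_{B_2}
  \subset\varphi(\Gamma_B)\subset\Lambda_B.
\]
On $N_{u'}$, the functional $r_j=m_1-m_2$ takes the value $1$ by
\eqref{eq:order}, and the others vanish. On $\Lambda_{B_k}$, the functionals
indexed by $J_k\setminus j$ are jointly surjective, and those indexed outside
$J_k\cup\{j\}$ vanish. So $\Lambda'$ surjects onto $\Z^J$. It also contains the
kernel $N_e\subset N_{u'}$. Hence $\Lambda'=\Lambda_B$, which proves (i) and
(ii).
\end{proof}

\subsection{Signs}

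Part (i) of the next lemma is a property of the sign pattern of the binomials. It
is closely related to the mixed dominating matrices of Fischer and Shapiro
\cite{FS}. Only part (ii) is used later.

\begin{lemma}\label{lem:sign}
\leavevmode
\begin{enumerate}[(i)]
\item
Let $B$ be a proper branch with root $e$, and $I=I(B)$. For each $j\in J(B)$,
choose $p_j,q_j\in\R^I_{\geq0}$ having the same supports within $I$ as the two
elements of $A_j(e)$. Then the solutions $y\in\R^I$ of the equations
$\pr{y}{p_j}=\pr{y}{q_j}$ form a line, spanned by a vector which is positive on
all of $I$.
\item
At a fork, assume that $I_1\cup I_2\neq[n]$ and $j\in J_1$. Then $I_2\subset I_1$
and $j\notin J_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first derive (ii) from (i) for the branch $B_1$. Since $j\in J_1$,
lemma~\ref{lem:lattice}(iii) gives $N_u\subset\Lambda_{B_1}$. Outside $I_1$, the
vector $\eta_2\in N_u$ is therefore a multiple of the positive vector $\ell_u$.
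It has a zero entry there, so the multiple is zero and $I_2\subset I_1$.

If also $j\in J_2$, then $I_1=I_2$. Let $y=\eta_2-\theta\eta_1$, with $\theta>0$
maximal such that $y\geq0$. By \ref{bl:fork}(a),
\[
  \pr{y}{m_2}>\pr{y}{m_3}>\pr{y}{m_1}\geq0.
\]
The root of $B_1$ has $A_j=\{m_2,m_3\}$. After rescaling $m_3$, the vector $y$ is
a nonzero solution of a system as in (i) for $B_1$. But it has a zero entry in
$I_1$, a contradiction.

We now prove (i) by induction on $B$. Arrows and bivalent tops present no
difficulty, so let the top be a fork, with notation as in \ref{bl:fork}(d). Say
$p_j$ corresponds to $m_1$ and $q_j$ to $m_2$. Let $V\subset\R^I$ be the solution
space of the equations indexed by $J(B)\setminus j$.

For $k=1,2$, restrict the equations indexed by $J_k\setminus j$ to $I_k$. If
$j\in J_k$, add the equation given by the pair $A_j$ at the root of $B_k$. By
induction, these $|I_k|-1$ equations are independent and have a solution
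$y_k\geq0$ with support $I_k$. The equations of $V$ not indexed by $J_k$ vanish
on $\R^{I_k}$. Hence $y_k\in V$. Restricting a linear relation to $I_1$ and to
$I_2$, we also see that the equations of $V$ are independent. So $\dim V=2$.

It now suffices to find two nonnegative vectors in $V$, whose supports cover $I$,
on which $p_j-q_j$ takes opposite signs. If $j\notin J_1\cup J_2$, then $y_1$ and
$y_2$ have this property by \ref{bl:fork}(a).

Otherwise, say $j\in J_1$. By (ii) we have $I_2\subset I_1=I$ and $j\notin J_2$.
Then $m_1$ and $m_3$ involve $I$ and avoid $I_2$, while $m_2$ involves $I_2$. In
particular $\pr{y_2}{p_j-q_j}<0$. Let $y=y_1-\theta y_2$, with $\theta$ maximal
such that $y\geq0$. This vector is positive on $I\setminus I_2$, so
$\pr{y}{p_j}>0$ and $\pr{y}{m_3}>0$, and it has a zero entry in $I_2$. If
$\pr{y}{m_2}$ were positive, then rescaling $m_3$ would contradict (i) for $B_1$.
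Therefore $\pr{y}{q_j}=0$, and $y,y_2$ are the required vectors.
\end{proof}

\subsection{Consequences of integrality}

\begin{lemma}\label{lem:weight}
Let $B\neq B'$ be branches at $u$, with $B$ proper and $I(B')\subset I(B)$. Then
$\alpha_{B'}=1$.
\end{lemma}

\begin{proof}
Take any $g'+c'\gamma_u\in\Gamma_{B'}$. Its image under $\varphi$ lies in
$\Lambda_{B'}\subset\Lambda_B$. By lemma~\ref{lem:lattice}(ii), it is also the
image of some $g+c\gamma_u\in\Gamma_B$. An entry outside $I(B)$ shows that
$c=c'$. So $g'-g$ is integral by lemma~\ref{lem:U}. As $g$ and $g'$ have disjoint
supports, $g'$ is integral. Lemma~\ref{lem:eta}(ii) now applies to each factor
$\alpha_{vw}$ of $\alpha_{B'}$.
\end{proof}

\begin{lemma}\label{lem:private}
At a fork $u$, assume that $B_1$ is proper and $j\in J_1$. Then all labels
outside $I_1$ are private to one and the same branch at $u$. Furthermore,
$t_1=1$.
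\end{lemma}

\begin{proof}
By lemma~\ref{lem:lattice}(iii) we have $N_u\subset\Lambda_{B_1}$. For each
branch $B\neq B_1$ at $u$, there is therefore a number $\pi_B\geq0$ such that
\[
  \eta_B/\alpha_B=\pi_B\,\varepsilon_u\ell_u\qquad\text{outside }I_1.
\]
By \eqref{eq:sum}, these numbers sum to $1$. We show that they are integers.

Since $\varphi(s_B)\in N_u$, lemma~\ref{lem:lattice}(ii) provides
$\gamma\in\Gamma_{B_1}$ with $\varphi(\gamma)=\varphi(s_B)$. We can write
\[
  s_B-\gamma=\hat\eta_B/\alpha_B-g-c\gamma_u,
\]
with $g$ supported on the arrows of $B_1$. Applying $\varphi$ and looking outside
$I_1$, we find $c=\pi_B\varepsilon_u$. By \eqref{eq:sum}, the restriction of
$s_B-\gamma$ to the arrows of $B$ is then $(1-\pi_B)\hat\eta_B/\alpha_B$. This
vector is integral by lemma~\ref{lem:U}. Since $\alpha_B$ is an integral
combination of the entries of $\hat\eta_B$, we get $\pi_B\in\Z$.

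Thus exactly one $\pi_B$ is nonzero, which is the first statement. By
\ref{bl:fork}(c), it excludes $t_1=t_2=t_3=2$. Assume that $t_1=d$. Then
$m_2-m_3$ takes the values $0$ and $d$ on the basis $\rho_1,\rho_2$. By
lemma~\ref{lem:lattice}(i) for $B_1$, it takes the value $1$ on $N_u$. So $d=1$,
and $t_1=1$ in every case.
\end{proof}

\section{End curve functions}\label{s:end}

\begin{thm}\label{thm:end}
For each end $\omega$ of $\Gmin$, there is an $i\in[n]$ such that
$\dv(x_i)=E_\omega^*$ on the minimal good resolution.
\end{thm}

The proof is given at the end of the section. We first determine which branches
have private labels.

\subsection{Private labels at a fork}

\begin{lemma}\label{lem:full}
No edge of $T$ has two full sides.
\end{lemma}

\begin{proof}
Assume the contrary, and let $B$ be minimal among the full sides with a full
opposite. Neither side is a single arrow. The children of $B$ have full
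opposites, so they are proper by minimality. Hence the top of $B$ is a fork, and
no child has the same type as the root, say type $3$. Then $I_1\cup I_2=[n]$.

A label outside $I_1$ occurs both in a branch of type $2$ and in the opposite of
$B$. Lemma~\ref{lem:private} therefore gives $j\notin J_1$, and similarly
$j\notin J_2$. So $m_3$ avoids $I_1\cup I_2$, that is, $m_3=0$. This contradicts
$f_j(0)=0$.
\end{proof}

\begin{prop}\label{prop:fork}
Let $u$ be a fork at which all branches are proper. Then at least two of them
have a private label. If a branch $B$ at $u$ has no private label, then
$\alpha_B=1$ and some entry of $\eta_B$ equals $1$.
\end{prop}

\begin{proof}
We first exclude the case $t_1=t_2=t_3=2$. Here all weights at $u$ are $1$ by
lemma~\ref{lem:weight}. Two branches of the same type have the same vector
$\eta$, since the difference is a multiple of $\ell_u$ with a zero entry. By
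\eqref{eq:sum}, we get $2(\eta_1+\eta_2+\eta_3)=\varepsilon_u\ell_u$. As $\ell_u$
is primitive in $N$, the number $\varepsilon_u/2$ is an integer. Thus
\[
  \hat\eta_{B_1}+\hat\eta_{B_2}+\hat\eta_{B_3}-\tfrac12\varepsilon_u\gamma_u
\]
lies in $\Gamma\cap\ker\varphi$. Its restriction to the arrows of $B_1$ is
$\hat\eta_{B_1}/2$. The entries of $\hat\eta_{B_1}$ are coprime, since
$\alpha_1=1$, so this contradicts lemma~\ref{lem:U}.

It remains to number the types so that $B_1$ and $B_2$ have private labels,
$j\notin J_3$, and any branch of type $3$ without a private label has weight $1$.
Then $t_3=d$, and \ref{bl:fork}(b) finishes the proof.

\emph{Case: $j\notin J_1\cup J_2\cup J_3$.} Number the types so that $t_1=t_2=1$.
The nonzero exponent $m_k$ avoids $I_l$ for $l\neq k$. So $B_k$ has a private
label whenever $t_k=1$. If $t_3>1$, then the branches of type $3$ have weight $1$
by lemma~\ref{lem:weight}.

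\emph{Case: $j\in J_1$.} By lemma~\ref{lem:private}, we have $t_1=1$, and we can
assume that the labels outside $I_1$ are private to $B_2$. Then $I_3\subset I_1$.
Lemma~\ref{lem:sign}(ii), applied to the types $1$ and $3$, gives $j\notin J_3$.
The branches of type $3$ have weight $1$ by lemma~\ref{lem:weight}.

If $j\notin J_2$, then $m_1$ avoids $I_2\cup I_3$, so $B_1$ has a private label.
If $j\in J_2$, then the labels outside $I_2$ are private to one branch, by
lemma~\ref{lem:private}. Since $I_3\subset I_1$, this branch is $B_1$.
\end{proof}

\subsection{Simple branches}

\begin{definition}
A branch is \emph{simple} if it is an arrow, or if all its children are simple
and at most one of them has weight greater than $1$.
\end{definition}

\begin{lemma}\label{lem:one_simple}
If $B$ is a proper branch and some entry of $\eta_B$ equals $1$, then $B$ is
simple.
\end{lemma}

\begin{proof}
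We use induction on $B$. A bivalent top does not change $\eta$, so assume that
the top is a fork, with notation as in \ref{bl:fork}(d). Let the $i$th entry of
$\eta_B$ be $1$. By \eqref{eq:children}, the label $i$ occurs in exactly one
child, say $B_1$. The $i$th entry of $\eta_1$ is $1$, and all other children have
weight $1$. In particular, $t_1=1$ and $t_2=d$.

Since $i\in I_1\setminus I_2$, lemma~\ref{lem:sign}(ii) gives $j\notin J_2$. By
\ref{bl:fork}(b), the vector $\eta$ of every child of type $2$ has an entry $1$.
All children are thus simple by induction.
\end{proof}

\begin{lemma}\label{lem:no_private}
A branch without a private label is contained in a simple branch of weight $1$.
\end{lemma}

\begin{proof}
Let $B$ be maximal among the sides which contain the given branch and have no
private label. Its opposite is full. So $B$ is a branch at an internal vertex
$u$, which is a fork by maximality, and $B$ is proper by lemma~\ref{lem:full}.
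The opposite of any other branch at $u$ is larger than $B$ and so has a private
label. Hence all branches at $u$ are proper. Now apply
proposition~\ref{prop:fork} and lemma~\ref{lem:one_simple}.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $B$ be a proper simple branch with a private label. Then $B$ has a private
label $i$ for which the $i$th entry of $\eta_B$ equals $1$.
\end{lemma}

\begin{proof}
We use induction on $B$, and may again assume that the top is a fork. All
branches at this fork are proper. By proposition~\ref{prop:fork}, at least one
child has a private label, and so does any child of weight greater than $1$. As
$B$ is simple, we can choose a child with a private label so that all other
children have weight $1$. Apply the induction hypothesis to this child, and use
\eqref{eq:children}.
\end{proof}

\subsection{Return to the minimal graph}

\begin{block}\label{bl:minimal}
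Let $v$ be a node of $\Gmin$, viewed also as a vertex of $G$. For a neighbour $w$
of $v$ in $G$, let $B_{vw}$ be the branch of $T$ which refines $G_{vw}$. Its
weight is $\alpha_{vw}$. Weights in $T$ are products of determinants in $G$. So
$B_{vw}$ is simple if and only if, at each vertex of $G_{vw}$, at most one of the
subgraphs cut off in the directions away from $v$ has determinant greater than
$1$.

A blow-up does not change the determinants of the subgraphs cut off at the
existing vertices. It either inserts a bivalent vertex or attaches a leaf of
determinant $1$. Thus both the weight and simplicity can be read off from
$\Gmin$.

Call $w$ \emph{essential} if $G_{vw}$ contains a vertex of $\Gmin$. There are at
least three essential neighbours. In $\Gmin$, a vertex of valency at most two has
$b\geq2$, so a nonempty string of such vertices has determinant at least $2$. By
induction from the ends we obtain the following. If $w$ is essential, then
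$B_{vw}$ is simple if and only if $G_{vw}$ blows down to a leg, and in this case
$\alpha_{vw}\geq2$.
\end{block}

\begin{proof}[Proof of theorem~\ref{thm:end}]
Let $v$ be the node of $\Gmin$ whose leg contains $\omega$. We claim that
$B_{vw}$ has a private label for every essential $w$. If not,
lemma~\ref{lem:no_private} gives a simple branch $B\supset B_{vw}$ of weight $1$,
at some vertex $u$.

If $u\in T_v$, then $\alpha_{vw}$ divides $\alpha_B=1$ and $B_{vw}$ is simple,
which contradicts \ref{bl:minimal}. Otherwise $T_v\subset B$, and $B$ contains
$B_{vw'}$ for at least two essential $w'$. These branches are simple, so they
have weights at least $2$. At the vertex of $T_v$ where the paths to them part,
two children have weight greater than $1$. This contradicts the simplicity of
$B$, and the claim follows.

Now let $G_{vw}$ be the component which contains $\omega$. The branch $B_{vw}$ is
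simple and has a private label. It is proper, because the other essential
branches have private labels. By lemma~\ref{lem:descend}, it has a private label
$i$ such that the $i$th entry of $\varphi(\hat\eta_{vw})$ is $1$. Applying
$\varphi$ to \eqref{eq:total} and taking the $i$th entry, we get
\[
  m_v(\dv(x_i))=\frac1{|H|}\prod_{w'\neq w}\alpha_{vw'}=m_v(E_\omega^*).
\]
The last equality is \eqref{eq:inverse} on $\Gmin$.

All arrows with label $i$ lie in $G_{vw}$. On the minimal good resolution, we
therefore have $\dv(x_i)=\sum_ya_yE_y^*$ with $a_y\in\N$, where $y$ runs through
$v$ and the vertices of the leg. By \eqref{eq:inverse}, the ratio
$m_v(E_y^*)/m_v(E_\omega^*)$ is the determinant of the part of the leg beyond
$y$. This is at least $2$ unless $y=\omega$. Hence $\dv(x_i)=E_\omega^*$.
\end{proof}

\section{The Poincar\'e series of a nondegenerate hypersurface}\label{s:example}

An equisingular deformation of a weighted homogeneous singularity need not be a
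splice quotient \cite{LMN,NW10}. We show that a deformation of this kind can also
violate the main identity, while keeping its Newton principal part.

\subsection{A counterexample to the main identity}

\begin{block}
Let $X$ be given by
\[
  f=x^4-y^6+z^7+xy^2z^3.
\]
For the weights $(21,14,12)$, the first three terms have weight $84$ and the last
has weight $85$. So $f$ is Newton nondegenerate, and its link is the Brieskorn
manifold $\Sigma(4,6,7)$. The graph $\Gmin$ has a single node $v$, of genus zero,
and legs of determinants $2,3,7,7$. We have $|H|=7$.

The legs of determinant $7$ correspond to the curves $z=0$, $x^2=\pm y^3$. Each
consists of a $(-2)$-curve, followed by a $(-4)$-curve at the end. The orders of
$(x,y,z)$ along these two curves are $(12,8,7)$ and $(3,2,2)$. Let $\omega$ be
the end corresponding to $x^2=y^3$. On $E_\omega$ we have $x^2/y^3=1$, and $z/y$
is nonconstant.
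\end{block}

\begin{prop}\label{prop:example}
For $l=7E_\omega^*\in L$, we have $z_l=1$ and $p_l=0$.
\end{prop}

\begin{proof}
The dual cycles are linearly independent, so $z_l=1$. By \eqref{eq:inverse} we
have $m_v(l)=42$. The intersection numbers with the two curves of the leg then
give $l$ the coefficients $25$ and $m_\omega(l)=8$ on them.

We claim that $\F(l)=\F(l+E_v)$. Otherwise, some $g\in\C\{x,y,z\}$ has order $42$
along $E_v$ and order at least $8$ along $E_\omega$. The form $x^4-y^6+z^7$ is
irreducible of weight $84$, so $g$ has weight $42$. Its initial form is
$cx^2+c'y^3\neq0$. The other monomials of weight at least $42$ whose order along
$E_\omega$ is less than $8$ are $xy^2$, $xyz$ and $xz^2$. These have order $7$,
so we must have $c'=-c\neq0$. Up to terms of order at least $8$ along $E_\omega$,
we thus have
\[
  g=c(x^2-y^3)+xQ(y,z),
\]
where $Q$ is a quadratic form. On $X$,
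\[
  x^2-y^3=-\frac{xy^2z^3+z^7}{x^2+y^3}.
\]
The restriction of $g/(xy^2)$ to $E_\omega$ is therefore
$Q(1,z/y)-\frac c2(z/y)^3$, which is not zero. So $g$ has order $7$ along
$E_\omega$, a contradiction.

By the claim, the terms of \eqref{eq:P} indexed by $S$ and $S\cup\{v\}$ cancel
whenever $v\notin S$. Hence $p_l=0$.
\end{proof}

\end{document}
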